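\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Algebraic Billiards and Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Weinreich on billiards in a generic plane curve of degree $d \geq 2$: a lower bound for the dynamical degree that is quadratic in $d$, and the Ivrii Conjecture. We obtain both for every smooth curve transverse to the line at infinity. The proofs compare the function field heights of consecutive points and lines on a generic orbit. They need no specialization and no blowups.
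\end{abstract}

\maketitle

\section{Introduction}

A billiard ball in a plane region travels along a line until it reaches the boundary, and then reflects across the tangent. When the boundary is an algebraic curve, both steps make sense over any algebraically closed field $\bk$ of characteristic other than $2$, although the first becomes multivalued. This point of view is due to Glutsyuk over $\C$ \cite{GluOdd, GluQuad} and to Weinreich in general \cite{WeiI, WeiII}. We use Weinreich's formulation.

Let $C \subset \PP^2_\bk$ be a smooth curve of degree $d \geq 2$. Let $\Theta$ be a nondegenerate quadratic form on $\bk^2$, and let $D$ be the projective closure of the conic $\{\Theta = 1\}$ of unit vectors. For general $(x,v) \in C \times D$, write $\ell(x,v)$ for the line through $x$ parallel to $v$. The \emph{secant correspondence} $s$ sends $(x,v)$ to the $d-1$ pairs $(x',v)$ with $x' \in C \cap \ell(x,v)$ and $x' \neq x$. The \emph{reflection map} $r$ keeps $x$ and replaces $v$ by its $\Theta$-orthogonal reflection in the tangent line at $x$. The \emph{billiards correspondence} is
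\[ b = r \circ s : C \times D \vdash C \times D. \]

We call $C$ \emph{transverse} if it is smooth and meets the line at infinity in $d$ distinct points. The generic curve of degree $d$ is transverse (Lemma \ref{lem_transverse}). In this article we prove the two main theorems of \cite{WeiII}, with ``generic'' weakened to ``transverse''.

\subsection{Dynamical degrees}

The dynamical degree is an algebraic counterpart of entropy. For correspondences, it goes back to Dinh--Sibony \cite{DS} over $\C$ and to Truong \cite{Tru} over other fields.

\begin{defn}
The \emph{dynamical degree} of a dominant rational correspondence $f$ on a smooth projective surface is
\[ \lambda_1(f) = \lim_{n \to \infty} \big( (f^n)_* \Delta \cdot \Delta \big)^{1/n}, \]
where $\Delta$ is an ample divisor. By \cite[Theorem 1.1]{Tru}, the limit exists and does not depend on $\Delta$.
\end{defn}

\begin{thm} \label{thm_dd}
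Let $\bk$ be an algebraically closed field of characteristic other than $2$, and let $C \subset \PP^2_\bk$ be a transverse curve of degree $d \geq 2$. For every nondegenerate $\Theta$,
\[ \lambda_1(b) \geq \mu_d := \frac{2d^2 - 3d + \sqrt{(2d^2-3d)^2 - 4(d-1)}}{2} \geq 2d^2 - 3d - 1. \]
In particular, this holds for the generic curve of degree $d$.
\end{thm}

For the generic curve, in characteristic not dividing $2d$, this is \cite[Theorem 1.2]{WeiII}. Weinreich proves it by specializing to the Fermat hyperbola $(x_0 - ix_1)^d + (x_0 + ix_1)^d = 1$. He constructs an iterated blowup of its phase space, controls the lifted correspondence in local coordinates, and finds that $\lambda_1(b) = \mu_d$ for that table \cite[Theorem 6.5]{WeiII}. We neither use nor reprove these results on the Fermat hyperbola. Together with Theorem \ref{thm_dd}, they show that it has the smallest dynamical degree of any transverse curve of degree $d$.

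\subsection{Periodic orbits}

The Ivrii Conjecture asserts that the periodic points of a billiard with smooth boundary form a set of measure $0$. For a given domain, this property implies Weyl's two-term asymptotic formula for the Laplace spectrum \cite{Ivr}. It is known for regular analytic strictly convex domains \cite{Vas}, for $\mathcal{C}^\infty$-generic domains \cite{PS}, and for periods $3$ and $4$ \cite{Ryc, GK}. Glutsyuk proved it for odd periods on algebraic tables that avoid the two isotropic points at infinity \cite{GluOdd}.

The algebraic version concerns \emph{$n$-reflective} billiards, those for which $p \in b^n(p)$ for every $p \in C \times D$.

\begin{thm} \label{thm_ivrii}
\leavevmode
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{thm_dd}, the billiard $b$ is not $n$-reflective for any $n \geq 1$. In particular, this holds for the generic complex curve of degree $d$.
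\item Let $T \subset \R^2$ be the zero set of a real polynomial of degree $d \geq 2$ whose complex projective curve is transverse. Then the periodic points of the classical billiard map in any bounded component $\Omega$ of $\R^2 \smallsetminus T$ have measure $0$. In particular, this holds if the coefficients are algebraically independent over $\Q$.
\end{enumerate}
\end{thm}

The two special cases make up \cite[Theorem 1.5]{WeiII}, which is proved there by studying the dynamics on an exceptional curve of a blowup for the Fermat hyperbola. Theorem \ref{thm_ivrii} also applies to tables with rational coefficients, such as the annulus $x_0^4 + x_1^4 - x_0^2 - x_1^2 + \tfrac18 < 0$.

\subsection{Sketch of the proof}

Hold the starting point of the ball fixed and let its direction vary. Every later point $x$ and line $\ell$ of the orbit is then an algebraic function of the initial direction, and its degree, suitably normalized, is a height $h$. Each of the two steps of the billiard gives one relation between heights. If $\ell$ reflects to $\ell'$ at $x$, then
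\[ h(\ell) + h(\ell') \geq 2(d-1)\, h(x), \]
because in isotropic coordinates the slopes of $\ell$ and $\ell'$ multiply to the square of the tangent slope. For any line $\ell$,
\[ \sum_{x \in C \cap \ell} h(x) = d\, h(\ell). \]
Summing over all orbits of length $n$ gives a linear recursive inequality with characteristic root $\mu_d$, which proves Theorem \ref{thm_dd}. Along a single orbit, the heights of the points form a convex sequence that starts by increasing. The orbit therefore cannot close up, which proves Theorem \ref{thm_ivrii}.

\subsection{Related work}

That reflection exchanges the two isotropic directions is the basis of Glutsyuk's arguments in \cite{GluOdd}, and the resulting formula \eqref{eq_r} appears in \cite[Section 3]{WeiII}. Freezing one initial coordinate and computing degrees in the other is the starting point of Halburd's method for birational maps \cite{Hal}. Height relations for the involutions generating a dynamical system were used by Silverman on K3 surfaces \cite{Sil}, and heights along the branches of a correspondence were studied by Ingram \cite{Ing}. The facts on heights in Section \ref{sect_heights} are standard; see \cite[Chapter 3]{Lang}.

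In the other direction, Weinreich showed that $\lambda_1(b) \leq \rho_d$ for an explicit algebraic integer $\rho_d < 2d^2 - d - 3$, and conjectured equality for the generic curve \cite{WeiI}. We do not address that conjecture.

\subsection*{Outline}
Section \ref{sect_prelim} recalls correspondences and heights. Section \ref{sect_billiards} proves the two height relations. Sections \ref{sect_dd} and \ref{sect_periodic}, which are independent of each other, prove Theorems \ref{thm_dd} and \ref{thm_ivrii}.

\section{Preliminaries} \label{sect_prelim}

\subsection{Correspondences} \label{sect_corr}

Let $X$ be a smooth irreducible projective surface over $\bk$. A \emph{dominant rational correspondence} $f : X \vdash X$ is given by its graph, an effective $2$-cycle $\Gamma_f$ on $X \times X$ whose components dominate $X$ under both projections $\pi_1, \pi_2$. For divisors $\Delta, \Delta'$ on $X$, the projection formula gives
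\begin{equation} \label{eq_push}
f_* \Delta \cdot \Delta' = \Gamma_f \cdot \pi_1^* \Delta \cdot \pi_2^* \Delta'.
\end{equation}

Let $\KK \supset \bk$ be an algebraically closed field. A point $\xi \in X(\KK)$ is \emph{generic} if it lies on no curve defined over $\bk$, that is, if $\bk(\xi)$ has transcendence degree $2$ over $\bk$. The fiber of $\Gamma_f$ over a generic point $\xi$ is a finite multiset $f(\xi)$ of points algebraic over $\bk(\xi)$. These points are again generic, since each component of $\Gamma_f$ dominates the second factor. Correspondences are composed over dense open sets, so $f^n(\xi)$ is the multiset of endpoints of all \emph{orbits}
\[ \xi = \xi_0, \ \xi_1, \ \ldots, \ \xi_n, \qquad \xi_{i+1} \in f(\xi_i). \]

\subsection{Heights} \label{sect_heights}

Let $K$ be an algebraically closed field, let $\tau$ be transcendental over $K$, and let $L$ be an algebraic closure of $K(\tau)$. Each finite extension of $K(\tau)$ in $L$ is the function field of a smooth projective curve $B$ over $K$. A point $p \in \PP^N(L)$ defined over $K(B)$ is the same thing as a morphism $p : B \to \PP^N$, and its \emph{height} is
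\[ h(p) = \frac{\deg p^* \OO(1)}{[K(B) : K(\tau)]} \geq 0. \]
Enlarging $K(B)$ multiplies the numerator and denominator by the same factor, so $h(p)$ does not depend on $B$. Points of $\PP^N(K)$ have height $0$. For $m \in L$ we put $h(m) = h([m:1])$, so that $h(\tau^2) = 2$. The height of a line in $\PP^2$ is the height of its point in the dual plane.

\begin{lemma}[forms] \label{lem_forms}
Let $p$ and $q$ be $L$-points of projective spaces, and let $\phi = [\phi_0 : \cdots : \phi_M]$ be a list of forms with coefficients in $K$.
\begin{enumerate}
\item If the $\phi_i$ have bidegree $(e, e')$ and do not all vanish at $(p,q)$, then
\[ h(\phi(p,q)) \leq e\, h(p) + e'\, h(q). \]
\item If the $\phi_i$ have degree $e$ and have no common zero on a projective $K$-variety containing $p$, then $h(\phi(p)) = e\, h(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B$ so that $p$ and $q$ are defined over $K(B)$. The $\phi_i(p,q)$ are sections of $\mathcal{L} = p^*\OO(e) \otimes q^*\OO(e')$. If $E \geq 0$ is their divisor of common zeros, then $\phi(p,q)^* \OO(1) = \mathcal{L}(-E)$. Taking degrees proves (1). In (2) we have $e' = 0$ and $E = 0$.
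\end{proof}

\begin{lemma}[fibers] \label{lem_fibers}
Let $B$ be as above, and let $\phi : Y \to \PP^N$ be a morphism of projective varieties over $K$. Let $Z$ be an effective $1$-cycle on $B \times Y$ whose components all dominate $B$. Let $Z_L \subset Y(L)$ be its fiber, as a multiset, over the point $\operatorname{Spec} L \to B$. Then
\[ \sum_{p \in Z_L} h(\phi(p)) = \frac{Z \cdot \phi^*\OO(1)}{[K(B):K(\tau)]}. \]
\end{lemma}

\begin{proof}
Both sides are additive in $Z$, so assume that $Z$ is an integral curve. Let $B'$ be its normalization, and let $e = [K(B') : K(B)]$. Counted with multiplicity, $Z_L$ has $e$ points. Each is obtained from the morphism $B' \to Y$ by a $K(B)$-embedding of $K(B')$ in $L$. Computing on $B'$, we find that each contributes $Z \cdot \phi^*\OO(1) / [K(B') : K(\tau)]$ to the sum.
\end{proof}

\section{Billiards and heights} \label{sect_billiards}

\subsection{Billiards in a transverse curve}

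Let $C$ be cut out by a form $F(X_0,X_1,X_2)$ of degree $d$, with $X_2 = 0$ the line at infinity. Write $F_i = \partial F / \partial X_i$.

\begin{lemma} \label{lem_transverse}
The curve $C$ is transverse if and only if $F_0$ and $F_1$ have no common zero on $C$. This is the case whenever the coefficients of $F$ are algebraically independent over the prime field, and in particular for the generic curve.
\end{lemma}

\begin{proof}
A common zero of $F, F_0, F_1$ is the same as a singular point of $C$ or a point where the tangent line is $X_2 = 0$. The forms $F$ having such a point make up a closed set defined over the prime field. This set is proper: take a smooth curve of degree $d$ and move a line that is not tangent to it to infinity.
\end{proof}

From now on, $C$ is transverse. After a linear change of coordinates on $\A^2$, we may assume that $\Theta(q_0,q_1) = q_0 q_1$. We identify $D$ with $\PP^1$ by writing a unit vector as $(y^{-1}, y)$; its slope is $y^2$. The tangent line to $C$ at $x$ has slope
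\[ t(x) = -F_0(x)/F_1(x). \]
By Lemma \ref{lem_transverse} and B\'ezout's theorem, $t$ is a nonconstant function on $C$. The reflection of $\Theta$ that fixes the vector $(1,t)$ is $(q_0,q_1) \mapsto (q_1/t, \, t q_0)$. Hence $r$ is the birational involution
\begin{equation} \label{eq_r}
r(x,y) = \big(x, \, t(x)/y\big).
\end{equation}

Let $\eta = (x,y)$ be a generic point of $C \times D$, and let $\ell = \ell(\eta)$. Since $x$ lies in the finite set $C \cap \ell$ and $y^2$ is the slope of $\ell$, the point $\eta$ is algebraic over $\bk(\ell)$. Thus $\ell$ is a generic point of the dual plane, and it meets $C$ in $d$ distinct affine points. For each such point $x'$, the pair $(x',y)$ determines $\ell$, so it is generic too. Consequently, the orbits of a generic point under $b$ are given at every step by the geometric rule of the introduction, and no indeterminacy ever arises.

\subsection{Reflection and secant} \label{sect_relations}

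Let $\xi_0 = (x_0,y_0) \in (C \times D)(\KK)$ be any generic point. Inside $\KK$, put
\[ K = \overline{\bk(x_0)}, \qquad \tau = y_0, \qquad L = \overline{K(\tau)}. \]
Then $\tau$ is transcendental over $K$, and all orbits of $\xi_0$ are defined over $L$. Let $h$ be the height of Section \ref{sect_heights}.

The slope $m$ of a line $\ell$ is, up to sign, a ratio of two coordinates of $\ell$. So Lemma \ref{lem_forms}(1) gives
\begin{equation} \label{eq_slope}
h(m) \leq h(\ell).
\end{equation}
In particular, the initial point and the initial line $\ell_0 = \ell(\xi_0)$ satisfy
\begin{equation} \label{eq_init}
h(x_0) = 0, \qquad h(\ell_0) \geq h(\tau^2) = 2.
\end{equation}

\begin{lemma}[reflection] \label{lem_r}
Let $\eta \in (C \times D)(L)$ be generic, and let $\eta' = (x',y') \in b(\eta)$. Then
\[ h(\ell(\eta)) + h(\ell(\eta')) \geq 2(d-1)\, h(x'). \]
\end{lemma}

\begin{proof}
Let $m$ and $m'$ be the slopes of the two lines. By \eqref{eq_r},
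\[ mm' = t(x')^2 = F_0(x')^2 / F_1(x')^2. \]
The forms $F_0^2$ and $F_1^2$ have degree $2(d-1)$ and no common zero on $C$. The two parts of Lemma \ref{lem_forms} give
\[ 2(d-1)\, h(x') = h(mm') \leq h(m) + h(m'). \]
Now apply \eqref{eq_slope}.
\end{proof}

\begin{lemma}[secant] \label{lem_s}
For every line $\ell$ defined over $L$, counting intersections with multiplicity,
\[ \sum_{x \in C \cap \ell} h(x) = d\, h(\ell). \]
\end{lemma}

\begin{proof}
View $\ell$ as a morphism from a curve $B$ to the dual plane. The incidence relation $x \in \ell(u)$, for $(u,x) \in B \times C$, defines a divisor $Z$ in the class $\ell^*\OO(1) \boxtimes \OO_C(1)$. No line contains $C$, so every component of $Z$ dominates $B$. We have $Z_L = C \cap \ell$ and $Z \cdot \OO_C(1) = d \deg \ell^* \OO(1)$, so the claim follows from Lemma \ref{lem_fibers}.
\end{proof}

\section{The dynamical degree} \label{sect_dd}

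Keep the notation of Section \ref{sect_relations}. For $n \geq 0$, let
\[ \alpha_n = \sum_{(x,y) \in b^n(\xi_0)} h(x), \qquad \beta_n = \sum_{\eta \in b^n(\xi_0)} h(\ell(\eta)). \]
Let $C_0$ and $D_0$ be the numerical classes of $C \times \{\mathrm{pt}\}$ and $\{\mathrm{pt}\} \times D$.

\begin{lemma} \label{lem_degree}
We have $\alpha_n = d \, \big( (b^n)_* D_0 \cdot D_0 \big)$.
\end{lemma}

\begin{proof}
Extend scalars to $K$, which does not change intersection numbers. Only finitely many fibers of $\pi_1 : \Gamma_{b^n} \to C \times D$ are infinite. They lie over $\bk$-points, and $\{x_0\} \times D$ contains no $\bk$-point. So
\[ Z = \Gamma_{b^n} \cdot \pi_1^*(\{x_0\} \times D) \]
is an effective $1$-cycle on $D \times (C \times D)$ whose components all dominate the first factor. Its fiber over $y_0$ is $b^n(\xi_0)$. Apply Lemma \ref{lem_fibers} with $B = D$ and with $\phi$ the projection $C \times D \to C \subset \PP^2$. Since $\phi^*\OO(1)$ has class $d D_0$, the claim follows from \eqref{eq_push}.
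\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dd}]
For $\eta \in b^n(\xi_0)$, the points of $C \cap \ell(\eta)$ are the base point of $\eta$ and the base points of its $d-1$ images under $b$. Sum Lemma \ref{lem_s} over all such $\eta$, and sum Lemma \ref{lem_r} over all such $\eta$ and all $\eta' \in b(\eta)$. We obtain
\[ \alpha_n + \alpha_{n+1} = d\beta_n, \qquad (d-1)\beta_n + \beta_{n+1} \geq 2(d-1)\alpha_{n+1}. \]
Multiplying the inequality by $d$ and eliminating $\beta_n$ and $\beta_{n+1}$ gives
\begin{equation} \label{eq_rec}
\alpha_{n+2} \geq (2d^2 - 3d)\, \alpha_{n+1} - (d-1)\, \alpha_n.
\end{equation}
By \eqref{eq_init}, we have $\alpha_0 = 0$ and $\alpha_1 = d\beta_0 \geq 2d$.

The polynomial $\lambda^2 - (2d^2-3d)\lambda + (d-1)$ is positive at $0$ and equals $-2d(d-2) \leq 0$ at $1$. Its roots are therefore $\mu = \mu_d$ and a number $\nu$ with $0 < \nu \leq 1$. In particular,
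\[ \mu = 2d^2 - 3d - \nu \geq 2d^2 - 3d - 1. \]
Inequality \eqref{eq_rec} says that $\alpha_{n+2} - \nu\alpha_{n+1} \geq \mu(\alpha_{n+1} - \nu\alpha_n)$. By induction,
\[ \alpha_{n+1} \geq \alpha_{n+1} - \nu \alpha_n \geq \mu^n \alpha_1 \geq 2d\mu^n. \]

The classes $C_0$ and $D_0$ are nef, and $\Delta = C_0 + D_0$ is ample. By \eqref{eq_push} and Lemma \ref{lem_degree}, for $n \geq 1$,
\[ (b^n)_* \Delta \cdot \Delta \geq (b^n)_* D_0 \cdot D_0 \geq 2\mu^{n-1}. \]
Hence $\lambda_1(b) \geq \mu_d$. The generic curve is a transverse curve over the algebraic closure of the field generated by its coefficients (Lemma \ref{lem_transverse}), so the bound applies to it.
\end{proof}

\section{Periodic orbits} \label{sect_periodic}

\begin{prop} \label{prop_return}
Let $\xi_0, \xi_1, \xi_2, \ldots$ be any orbit of a generic point under $b$, with $\xi_n = (x_n,y_n)$. Then $x_n \neq x_0$ for all $n \geq 1$.
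\end{prop}

\begin{proof}
Use the height attached to $\xi_0$ in Section \ref{sect_relations}. Put $h_n = h(x_n)$ and $\ell_n = \ell(\xi_n)$. We claim that
\begin{equation} \label{eq_chord}
h(\ell_n) \leq \frac{d-1}{2} \, (h_n + h_{n+1}).
\end{equation}
For $d = 2$, this is Lemma \ref{lem_s}. For $d \geq 3$, note that $\ell_n$ is the cross product of the distinct points $x_n$ and $x_{n+1}$. So Lemma \ref{lem_forms}(1) gives $h(\ell_n) \leq h_n + h_{n+1}$, which implies \eqref{eq_chord}.

For $n \geq 1$, Lemma \ref{lem_r} and \eqref{eq_chord} yield
\[ 2(d-1) h_n \leq h(\ell_{n-1}) + h(\ell_n) \leq \frac{d-1}{2} \, (h_{n-1} + 2h_n + h_{n+1}). \]
That is, $h_{n+1} - h_n \geq h_n - h_{n-1}$. By \eqref{eq_init} and \eqref{eq_chord}, we have $h_0 = 0$ and $h_1 > 0$. Therefore $h_n \geq n h_1 > h_0$ for all $n \geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ivrii}]
(1) If $b$ is $n$-reflective, then the support of $\Gamma_{b^n}$ contains the diagonal. A generic point $\xi_0$ then satisfies $\xi_0 \in b^n(\xi_0)$, contrary to Proposition \ref{prop_return}.

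(2) Let $\bk \subset \C$ be the algebraic closure of the field generated by the coefficients of the polynomial. Let $C$ be its projective curve over $\bk$, let $\Theta$ be the Euclidean form, and take $\KK = \C$. The classical phase space is a subset of the real surface $T \times S^1 \subset (C \times D)(\C)$. Since $\bk$ is countable, the points that are not generic lie on countably many complex curves. Each of these meets $T \times S^1$ in a real algebraic set of dimension at most $1$. So almost every point of the phase space is generic.

If $\xi$ is a generic point of the phase space, its line is nowhere tangent to $T$. The classical billiard map is thus defined at $\xi$, and its value belongs to $b(\xi)$ and is again generic. Hence the classical orbit of $\xi$ is an orbit under $b$, and by Proposition \ref{prop_return} it is not periodic.

The special cases in (1) and (2) follow from Lemma \ref{lem_transverse}.
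\end{proof}

\end{document}
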